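\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\newcommand{\rmin}{\rank_{\min}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}

\title[Projective classes of large minimal rank]{Projective classes of large minimal rank \\ over integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group $\Gamma$ such that every positive integer is the minimal rank of a non-zero projective module in some class of $\wt K_0(\Z\Gamma)$. This answers, in the negative, Nicholson's question of whether every projective class contains a module of rank one. Each integer is also realised over a virtually free group. As an application, we show that Wall's finiteness obstruction over a fixed fundamental group can force a dominating complex to have arbitrarily many cells.
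\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. All projective modules in this article are finitely generated, and the \textit{rank} of a projective $\Z G$-module $P$ is the rank of the free abelian group $\Z\otimes_{\Z G}P$. A theorem of Swan \cite{Sw60} says that, for $G$ finite, every non-zero projective $\Z G$-module is the direct sum of a free module and a module of rank one. In particular, the projective class group $\wt K_0(\Z G)$ resembles an ideal class group in that each of its elements has a representative of rank one.

To measure how far this extends to infinite groups, define the \textit{minimal rank} of $c\in\wt K_0(\Z G)$ by
\[ \rmin(c)=\min\{\rank(P) : P\ne0 \text{ is projective and } [P]=c\}. \]
Nicholson asked whether $\rmin(c)=1$ for all $G$ and all $c$ \cite[Problem A2]{Ni21}. Our main result is that the minimal rank need not even be bounded over a fixed finitely presented group.

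\begin{thmx}\label{thm:A}
There exists a finitely presented group $\Gamma$ such that, for all $k\ge1$, there is a class $c\in\wt K_0(\Z\Gamma)$ with $\rmin(c)=k$.
\end{thmx}

If the group may depend on $k$, then it can be taken to be much simpler.

\begin{thmx}\label{thm:B}
For all $k\ge1$, there exist a finitely generated virtually free group $G$ and a class $c\in\wt K_0(\Z G)$ with $\rmin(c)=k$.
\end{thmx}

\subsection{Background on minimal rank}

The non-zero modules in a class $c$ form a tree, with an edge from $P$ to $P\oplus\Z G$. The cancellation problem asks how this tree branches. Branching at arbitrarily large rank was found in \cite{Ni21}, and we refer to \cite{Ni26} for recent work on how long the branches can be. The minimal rank instead records the rank at which the tree begins. It cannot be studied using stably free modules alone, since $\rmin(0)=1$ for every group.

Theorem \ref{thm:A} is stronger than the existence of projective modules of large rank with no free summand. It gives modules $P$ of every rank $k$ such that
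\[ P\oplus\Z\Gamma^{a}\cong P'\oplus\Z\Gamma^{b} \text{ with } P'\ne0 \quad\Longrightarrow\quad b\le a. \]

\subsection{Virtually free groups}

Theorem \ref{thm:B} combines two known ideas. The first is due to Lehner \cite{Le21}, who showed that $\wt K_0(\Z G)\to\wt K_0(\Q G)$ is non-zero when $G$ is the amalgam of two semidihedral groups of order $32$ along a quaternion subgroup of order $16$. We use his mechanism for the perfect group
\[ H=A_{32}\ast_{Q_{16}}A_{32}, \]
where we construct the class directly and show that it contains a module of rank one. The second is to pass to a free product of $k$ copies of $H$ and apply Bergman's theorem on coproducts of rings \cite{Be74}. This is how the examples in \cite{Ni21} were obtained, following a strategy which is attributed there to Evans.

\subsection{A single finitely presented group}

The free product of $k$ copies of $H$ needs at least $k$ generators, so a further idea is required for Theorem \ref{thm:A}. Higman's embedding theorem does not suffice, since it gives no control over the projective modules of the larger group. We instead map $\Z\Gamma$ to rings of $N\times N$ matrices over $\Q[H\ast\cdots\ast H]$. Such a map multiplies ranks by $N$, so the number of free factors which it detects must grow faster than $N$. Our main construction achieves the growth rate $N^{3/2}$.

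\begin{thm}\label{thm:ring}
Let $H$ be a finitely presented group. Then there exists a finitely presented ring $B$ with the following property. Let $m\ge1$, let $H_\nu$ be a copy of $H$ for each $\nu\in\{1,\dots,m\}^3$, and let $R=\Q[\ast_\nu H_\nu]$. Then there exist group homomorphisms $\varphi_\nu:H\to B^\times$ and a ring homomorphism $\pi:B\to M_{m^2}(R)$ such that
\[ \pi(\varphi_\nu(g))=\diag(g_\nu,1,\dots,1) \]
for all $\nu$ and all $g\in H$, where $g_\nu\in H_\nu$ is the copy of $g$.
\end{thm}

Here rings and ring homomorphisms are unital, and a finitely presented ring is a finitely presented $\Z$-algebra. The group in Theorem \ref{thm:A} is the Steinberg group $\Gamma=\St_4(B)$.

The difficulty in Theorem \ref{thm:ring} is that a fixed finite set of relations must imply the relations of all $m^3$ copies of $H$, for every $m$. We use the fact that a single product of two $m^2\times m^2$ matrices can carry out $m^3$ independent multiplications. This is an elementary case of a phenomenon familiar from algebraic complexity theory \cite{St87}. The auxiliary ring used to index the matrix entries is modelled on the algebra of the free monogenic inverse monoid (see \cite{AG17}). Mapping an elementary group over a fixed ring to groups over large matrix rings is a device which appears in \cite{Kas07}.

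\subsection{Finitely dominated complexes}

A connected finitely dominated complex $X$ has a finiteness obstruction $\sigma(X)\in\wt K_0(\Z[\pi_1(X)])$, and every class over a finitely presented group arises in this way \cite{Wa65}. For a finite group, Swan's theorem and Wall's construction realise all classes using dominating complexes with a bounded number of cells. This fails for $\Gamma$.

\begin{thmx}\label{thm:C}
For all $k\ge1$, there exists $c\in\wt K_0(\Z\Gamma)$ such that, if $X$ is a connected finitely dominated complex with $\pi_1(X)=\Gamma$ and $\sigma(X)=c$, then every finite complex which dominates $X$ has at least $k$ cells.
\end{thmx}

Our examples depend on torsion, so they say nothing about the vanishing of $\wt K_0(\Z G)$ for torsion free $G$. Nor do they settle the corresponding unstable problems for finite $2$-complexes, such as the generalised Andrews--Curtis conjecture, whose relative form was disproved in \cite{SC26}.

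\subsection*{Organisation of the paper}

Section \ref{s:prelim} contains the tools we need for projective modules. We prove Theorem \ref{thm:B} in Section \ref{s:B}, Theorem \ref{thm:ring} in Section \ref{s:ring}, Theorem \ref{thm:A} in Section \ref{s:A} and Theorem \ref{thm:C} in Section \ref{s:C}. Section \ref{s:problems} lists some open problems.

\section{Preliminaries on projective modules}\label{s:prelim}

Modules are left modules unless stated otherwise.

\subsection{Ranks and traces}

The rank defines a homomorphism $K_0(\Z G)\to\Z$. It factors through $K_0(\Q G)$ and is preserved by extension of scalars along any group homomorphism. Suppose that $P_1,\dots,P_k$ have rank one, that $P$ has rank $r$, and that $[P]=\sum_i[P_i]$ in $\wt K_0(\Z G)$. Comparing ranks gives
\begin{equation}\label{eq:unreduced}
[P]=r[\Z G]+\sum_{i=1}^k\big([P_i]-[\Z G]\big)\quad\text{in } K_0(\Z G).
\end{equation}

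A function $\theta:G\to\Q$ which is constant on conjugacy classes defines a homomorphism $K_0(\Q G)\to\Q$. It sends the class of an idempotent matrix with trace $\sum_g a_gg$ to $\sum_g\theta(g)a_g$. We use two cases:
\[ \tau=a_1,\qquad \omega=a_1-\sum_{g \text{ of order } 2}a_g. \]
Both are preserved by induction from a subgroup. If $G$ is finite, then $\tau(M)=\dim_\Q(M)/|G|$.

\subsection{Modules over amalgamated free products}

Bergman showed that, for a coproduct of rings over a common semisimple Artinian subring, the monoid of projective modules is the pushout of the corresponding monoids \cite[Corollary 2.8]{Be74}. For rational group rings this gives the following.

\begin{thm}[Bergman]\label{thm:Bergman}
Let $G$ be the free product of groups $G_1,\dots,G_k$ amalgamated over a common finite subgroup $E$, which may be trivial. Then:
\begin{enumerate}
\item[(i)] Every projective $\Q G$-module is isomorphic to $\bigoplus_i\Q G\otimes_{\Q G_i}M_i$ for some projective $\Q G_i$-modules $M_i$.
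\item[(ii)] $K_0(\Q G)$ is the pushout of the groups $K_0(\Q G_i)$ over $K_0(\Q E)$.
\end{enumerate}
\end{thm}

\subsection{Patching at the prime two}

Let $\Z_2$ and $\Q_2$ denote the $2$-adic integers and the $2$-adic numbers. The group rings $\Z_2G$ and $\Q_2G$ are not completed. The next lemma is a case of the standard patching argument for localisation squares (compare \cite{Kar74}).

\begin{lemma}\label{lem:patch}
Let $L$, $L'$ be $\Zh G$-modules such that $L\oplus L'\cong(\Zh G)^2$ and $\Q_2\otimes L\cong\Q_2\otimes L'\cong\Q_2G$. Then there exists a projective $\Z G$-module $P$ with $P[\frac12]\cong L$.
\end{lemma}

\begin{proof}
Use the given isomorphisms to view $L$ and $L'$ as submodules of $\Q_2G$. Let $P=L\cap\Z_2G$ and $P'=L'\cap\Z_2G$, so that $P[\frac12]=L$. For $\alpha\in\GL_n(\Q_2G)$, define
\[ M(\alpha)=(\Zh G)^n\alpha\ \cap\ (\Z_2G)^n. \]
A basis of $L\oplus L'$ gives $\alpha\in\GL_2(\Q_2G)$ with $P\oplus P'=M(\alpha)$. Hence $P$ is a direct summand of $M(\beta)$, where $\beta=\diag(\alpha,\alpha^{-1})$.

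By Whitehead's lemma, $\beta$ is a product of elementary matrices. Replace the off-diagonal entry of each factor by an element of $\Zh G$ congruent to it modulo $2^j\Z_2G$, and call the new product $\beta_0\in\GL_4(\Zh G)$. For $j$ large, both $\gamma=\beta_0^{-1}\beta$ and $\gamma^{-1}$ have entries in $\Z_2G$. Then
\[ M(\beta)=(\Zh G)^4\gamma\ \cap\ (\Z_2G)^4\gamma=(\Z G)^4\gamma, \]
which is free of rank four.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{s:B}

Consider the semidihedral group of order $32$ and its quaternion subgroup of order $16$:
\[ V=\langle x,y\mid x^{16}=y^2=1,\ yxy=x^7\rangle,\qquad E=\langle x^2,xy\rangle\cong Q_{16}. \]
The element $z=x^8$ is central in $V$ and is the only involution in $E$. Since $V$ is a non-cyclic $2$-group, its regular representation embeds it in the alternating group $S=A_{32}$. Let $V'\le S'$ be a second copy of $V\le S$, and define
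\[ H=S\ast_E S'. \]
This group is finitely presented, perfect and virtually free. We have idempotents
\[ \kappa=\tfrac12(1-z)\in\Zh E,\qquad \eta=\tfrac14(1-z)(1+y)\in\Zh V, \]
and we write $\eta'\in\Zh V'$ for the copy of $\eta$. Let
\[ \delta=[\Q H\eta']-[\Q H\eta]\in K_0(\Q H). \]
Note that $\delta$ has rank zero and that $\tau(\delta)=0$.

\subsection{A projective module of rank one}

The algebra $\Q E\kappa$ is the quaternion algebra $(-1,-1)$ over $\Q(\sqrt2)$. It is a division algebra, since it embeds in the real quaternions. However, it splits over $\Q_2(\sqrt2)$, since a quadratic extension of a local field splits every quaternion algebra over that field. This is the source of Lehner's example.

\begin{lemma}\label{lem:2adic}
$\Q_2H\eta\cong\Q_2H\eta'$ as $\Q_2H$-modules.
\end{lemma}

\begin{proof}
By the above, $\Q_2E\kappa\cong U\oplus U$ for some $\Q_2E$-module $U$. Since $x^4yx^{-4}=zy$, the idempotents $\eta$ and $\kappa-\eta$ are conjugate under $V$. Therefore
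\[ (\Q_2V\eta)^2\cong\Q_2V\kappa\cong(\Q_2V\otimes_{\Q_2E}U)^2. \]
As $\Q_2V$ is semisimple, this gives $\Q_2V\eta\cong\Q_2V\otimes_{\Q_2E}U$. The same holds for $V'$, so both modules in the statement are isomorphic to $\Q_2H\otimes_{\Q_2E}U$.
\end{proof}

For use in Section \ref{s:A}, we construct our module over the universal central extension $\wt H$ of $H$.

\begin{prop}\label{prop:rank-one}
There exists a projective $\Z\wt H$-module $P_0$ of rank one such that
\[ [\Q H\otimes_{\Z\wt H}P_0]=[\Q H]+\delta\quad\text{in } K_0(\Q H). \]
\end{prop}

\begin{proof}
The kernel of $\wt H\to H$ is $H_2(H;\Z)$. Since $H_2(A_{32};\Z)\cong\Z/2$, the Mayer--Vietoris sequence
\[ H_2(S;\Z)\oplus H_2(S';\Z)\to H_2(H;\Z)\to H_1(E;\Z) \]
shows that this kernel is a finite $2$-group. Averaging over it identifies $\Zh H$ with a direct factor of the ring $\Lambda=\Zh\wt H$. In this way, we regard $\eta$ and $\eta'$ as idempotents of $\Lambda$. Let
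\[ L=\Lambda(1-\eta)\oplus\Lambda\eta',\qquad L'=\Lambda\eta\oplus\Lambda(1-\eta'). \]
Then $L\oplus L'\cong\Lambda^2$. By Lemma \ref{lem:2adic}, both $\Q_2\otimes L$ and $\Q_2\otimes L'$ are free of rank one. Lemma \ref{lem:patch} now gives a projective module $P_0$ with $P_0[\frac12]\cong L$. It has the stated class over $\Q H$, and so has rank one.
\end{proof}

\subsection{A lower bound over free products}

\begin{lemma}\label{lem:positive}
If $M$ is a projective $\Q H$-module with $[M]=r[\Q H]+\delta$ for some $r\in\Z$, then $r\ge1$.
\end{lemma}

\begin{proof}
We first claim that $\omega$ takes integer values on $K_0(\Q E)$. Let $\Q Ee$ be a simple module, where $e$ is an idempotent. Since $z$ is the only involution in $E$, the number $\omega(\Q Ee)$ is the coefficient of $1$ in $(1-z)e$. This is zero if $z$ acts trivially. Otherwise $e=\kappa$, because $\Q E\kappa$ is a division algebra, and the value is $1$.

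By Theorem \ref{thm:Bergman}(ii), there is therefore a homomorphism $\bar\omega:K_0(\Q H)\to\Q/\Z$ which is zero on $K_0(\Q S)$ and equals $\omega$ modulo $\Z$ on $K_0(\Q S')$. The elements $z$, $y$ and $zy$ are involutions, so
\[ \omega(\Q S'\eta')=\tfrac14-\big(-\tfrac14+\tfrac14-\tfrac14\big)=\tfrac12. \]
Hence $\bar\omega([M])=\bar\omega(\delta)=\frac12$, and so $M\ne0$.

By Theorem \ref{thm:Bergman}(i), $M$ is a direct sum of modules induced from the finite groups $S$ and $S'$. It follows that $r=\tau(M)>0$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $H_1,\dots,H_k$ be copies of $H$, let $R=\Q[H_1\ast\cdots\ast H_k]$, and let $\delta_i\in K_0(R)$ be the class induced from $\delta$ over $H_i$. If $M$ is a projective $R$-module with
\[ [M]=r[R]+\delta_1+\cdots+\delta_k, \]
then $r\ge k$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:Bergman}(i), we can write $M\cong\bigoplus_iR\otimes_{\Q H_i}M_i$ with each $M_i$ projective. By part (ii), $K_0(R)$ is obtained from $\bigoplus_iK_0(\Q H_i)$ by identifying the classes $[\Q H_i]$. Hence there are integers $r_i$ with $\sum_ir_i=r$ and $[M_i]=r_i[\Q H_i]+\delta$ in $K_0(\Q H_i)$. Each $r_i$ is at least one by Lemma \ref{lem:positive}.
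\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $G=H_1\ast\cdots\ast H_k$. This is the fundamental group of a finite graph of finite groups, so it is virtually free. Let $P_i$ be obtained from $P_0$ by extension of scalars along $\wt H\to H_i\le G$, and let $c=\sum_i[P_i]$. The module $\bigoplus_iP_i$ has class $c$ and rank $k$.

If $P$ has class $c$ and rank $r$, then \eqref{eq:unreduced} and Proposition \ref{prop:rank-one} give $[\Q\otimes P]=r[\Q G]+\sum_i\delta_i$. So $r\ge k$ by Proposition \ref{prop:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:ring}}\label{s:ring}

In this section, $H$ is an arbitrary finitely presented group. We write $u_{ij}$ for the standard matrix units of $M_m(\Q)$.

\subsection{A ring containing matrix units of every size}

Let $I$ be the ring generated by $s$, $r$ and two commuting units $d$, $f$, subject to the relations
\begin{gather*}
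ds=s(d+1),\qquad fs=s(f-1),\qquad dr=r(d-1),\qquad fr=r(f+1),\\
(d-1)p=0,\qquad (f-1)q=0,
\end{gather*}
where $p=1-sr$ and $q=1-rs$. This ring is finitely presented. The elements $p$ and $q$ commute with $d$ and $f$. It follows that $I$ has an anti-automorphism, which we call \textit{transposition}, that exchanges $s$ and $r$ and fixes $d$, $f$, $p$ and $q$.

Fix $m\ge1$. There is a ring homomorphism $\lambda:I\to M_m(\Q)$ given by
\[ s\mapsto\sum_{i<m}u_{i+1,i},\quad r\mapsto\sum_{i<m}u_{i,i+1},\quad d\mapsto\diag(1,2,\dots,m),\quad f\mapsto\diag(m,\dots,2,1). \]
It sends $p$ to $u_{11}$ and $q$ to $u_{mm}$. For $1\le i,j\le m$, define elements of $I$ by
\[ e_{11}=p\,r^{m-1}q\,s^{m-1}p,\qquad e_{ij}=s^{i-1}e_{11}r^{j-1}. \]
Then $\lambda(e_{ij})=u_{ij}$, and the transpose of $e_{ij}$ is $e_{ji}$.

\begin{lemma}\label{lem:units}
The following hold for all indices between $1$ and $m$.
\begin{enumerate}
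\item[(i)] $e_{ij}e_{jl}=e_{il}$, and $e_{ij}e_{kl}=0$ if $j\ne k$.
\item[(ii)] $de_{i1}=ie_{i1}$ and $e_{1i}d=ie_{1i}$.
\end{enumerate}
Moreover, let $I\to B$ be a ring homomorphism and let $W\in B$.
\begin{enumerate}
\item[(iii)] If $W$ commutes with $d$ and $f$, then $W$ commutes with $e_{ii}$.
\item[(iv)] If $(1-s)W(1-r)=p$, then $e_{1i}We_{j1}=e_{11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be any $I$-module. For $0\le i\le m+1$, define additive subgroups
\[ M_i=\{v\in M: dv=iv,\ fv=(m+1-i)v\},\qquad N_i=m!\,M_i. \]
Since $d$ and $f$ are units, $M_0=M_{m+1}=0$. For $1\le i\le m$, we have $sM_i\subseteq M_{i+1}$ and $rM_i\subseteq M_{i-1}$. In particular, $p$ is the identity on $M_1$ and $q$ is the identity on $M_m$.

The last two relations of $I$ give $(i-1)pM_i=0$ and $(m-i)qM_i=0$. So $p$ vanishes on $N_i$ for $1<i\le m$, and $q$ vanishes on $N_i$ for $1\le i<m$. Equivalently,
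\begin{equation}\label{eq:inverse}
s:N_i\to N_{i+1}\quad\text{and}\quad r:N_{i+1}\to N_i\quad\text{are mutually inverse for } 1\le i<m.
\end{equation}

Let $w=q(d^{-1}s)^{m-1}p$. Since $dp=p$, the successive factors $d^{-1}$ are applied to vectors on which $d$ acts by $2,3,\dots,m$. This shows that $dw=mw$ and $m!\,w=qs^{m-1}p$. We also have $fw=w$, since $fq=q$. Hence $qs^{m-1}pM\subseteq N_m$, and so $e_{11}M\subseteq N_1$. By \eqref{eq:inverse}, $e_{11}$ is the identity on $N_1$. It follows that $e_{ij}M\subseteq N_i$ and that $e_{ii}$ is the identity on $N_i$.

For (i) and (ii), take $M=I$. If $j>k$, then $r^{j-1}N_k=0$. If $j<k$, then $r^{j-1}N_k=N_{k-j+1}$, which is killed by $p$ and hence by $e_{11}$. If $j=k$, then $r^{j-1}s^{k-1}$ is the identity on $N_1$. This proves (i). The first identity in (ii) holds because $e_{i1}\in N_i$, and the second is its transpose.

For (iii), take $M=B$. Left multiplication by $W$ preserves $N_i$, so $We_{ii}=e_{ii}We_{ii}$. Transposition gives a homomorphism $I\to B^{\mathrm{op}}$, and the same argument applied to it shows that $e_{ii}W=e_{ii}We_{ii}$.

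For (iv), note that $re_{11}=0$ and that $re_{l1}=e_{l-1,1}$ for $l>1$, by \eqref{eq:inverse}. Therefore $e_{j1}=(1-r)\sum_{l\le j}e_{l1}$. Transposing gives $e_{1i}=\sum_{k\le i}e_{1k}(1-s)$. Since $pe_{11}=e_{11}$ and $pe_{l1}=0$ for $l>1$, we obtain
\[ e_{1i}We_{j1}=\sum_{k\le i,\ l\le j}e_{1k}\,p\,e_{l1}=e_{11}. \qedhere \]
\end{proof}

\subsection{The ring $B$}

Choose a finite subset $T\subseteq H$, containing $1$ and closed under inversion, such that $H$ is presented by the generators $T$ and the relations $gh=k$ which hold between elements of $T$. To obtain one, start from a finite presentation and adjoin the initial segments of the relators and their inverses.

Let $I'$ be a second copy of $I$, whose elements we mark with a prime. Define $B$ to be the ring generated by $I\otimes_\Z I'$, elements $X_g,Y_g$ for $g\in T$, and an element $Z_t$ for each $t=(g,h,k,l)\in T^4$ with $gh=kl$, subject to:
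\begin{enumerate}
\item[(R1)] $X_g$ commutes with $d$ and $f$, and $Y_g$ commutes with $d'$ and $f'$.
\item[(R2)] $(1-s')X_1(1-r')=p'$ and $(1-s)Y_1(1-r)=p$.
\item[(R3)] $X_gY_h-X_kY_l=d'Z_t-Z_td$ for each $t=(g,h,k,l)$ as above.
\end{enumerate}
This ring is finitely presented and does not depend on $m$.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Fix $m\ge1$, and let $e=e_{11}e'_{11}$, which is an idempotent of $B$.

We first construct $\varphi_\nu$ for $\nu=(a,b,c)$. For $g\in T$, define elements of $eBe$ by
\[ x_g=e_{1b}e'_{1a}\,X_g\,e_{b1}e'_{c1},\qquad y_g=e_{1b}e'_{1c}\,Y_g\,e_{a1}e'_{c1}. \]
By (R2) and Lemma \ref{lem:units}(iv), we have $x_1=y_1=e$. By (R1) and Lemma \ref{lem:units}(iii), $X_g$ commutes with $e_{bb}$ and $Y_h$ commutes with $e'_{cc}$. Hence
\[ e_{1b}e'_{1a}\,X_gY_h\,e_{a1}e'_{c1}=e_{1b}e'_{1a}\,X_g\,e_{bb}e'_{cc}\,Y_h\,e_{a1}e'_{c1}=x_gy_h. \]
On the other hand, Lemma \ref{lem:units}(ii) gives
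\[ e_{1b}e'_{1a}\,(d'Z_t-Z_td)\,e_{a1}e'_{c1}=(a-a)\,e_{1b}e'_{1a}\,Z_t\,e_{a1}e'_{c1}=0. \]
So (R3) implies that $x_gy_h=x_ky_l$ whenever $gh=kl$.

Taking $t=(g,1,1,g)$ shows that $x_g=y_g$. Taking $t=(g,h,k,1)$ then shows that $x_gx_h=x_k$ whenever $gh=k$ in $T$. In particular, $x_g$ is a unit of $eBe$ with inverse $x_{g^{-1}}$. By the choice of $T$, the assignment $g\mapsto1-e+x_g$ extends to a homomorphism $\varphi_\nu:H\to B^\times$.

We next construct $\pi$. Identify $M_{m^2}(R)$ with $R\otimes M_m(\Q)\otimes M_m(\Q)$. Let $\pi$ be $\lambda\otimes\lambda$ on $I\otimes I'$, and set
\[ \pi(X_g)=\sum_{a,b,c}g_{(a,b,c)}\,u_{bb}\otimes u_{ac},\qquad \pi(Y_g)=\sum_{a,b,c}g_{(a,b,c)}\,u_{ba}\otimes u_{cc}. \]
These satisfy (R1), because $\lambda(d)$ and $\lambda(f)$ are diagonal. If $J$ is the matrix with every entry equal to $1$, then $\pi(X_1)=1\otimes J$ and $\pi(Y_1)=J\otimes1$. So (R2) follows from $\lambda(1-s)\,J\,\lambda(1-r)=u_{11}$.

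For $t=(g,h,k,l)$, we have
\[ \pi(X_g)\pi(Y_h)-\pi(X_k)\pi(Y_l)=\sum_{a,i,b,c}\Delta_{aibc}\,u_{bi}\otimes u_{ac}, \]
where $\Delta_{aibc}=g_{(a,b,c)}h_{(i,b,c)}-k_{(a,b,c)}l_{(i,b,c)}$. Since $gh=kl$, this coefficient vanishes when $a=i$. The operation $Z\mapsto\pi(d')Z-Z\pi(d)$ multiplies $u_{bi}\otimes u_{ac}$ by $a-i$. Hence (R3) holds if we define
\[ \pi(Z_t)=\sum_{a\ne i}\ \sum_{b,c}\frac{\Delta_{aibc}}{a-i}\,u_{bi}\otimes u_{ac}. \]

Finally, $\pi(e)=u_{11}\otimes u_{11}$ and, for $\nu=(a,b,c)$ as above, $\pi(x_g)=g_\nu\,u_{11}\otimes u_{11}$. Thus $\pi(\varphi_\nu(g))=\diag(g_\nu,1,\dots,1)$ for $g\in T$, and so for all $g\in H$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{s:A}

\subsection{Steinberg groups}

For a ring $B$ and $n\ge3$, let $E_n(B)\le\GL_n(B)$ be the subgroup generated by elementary matrices. Let $\St_n(B)$ be the Steinberg group, with its standard generators $x_{ij}(b)$ and its surjection onto $E_n(B)$ \cite[\S5]{Mi71}. We use the following, which is \cite[Theorem 3]{KM99}.

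\begin{thm}[Krsti\'c--McCool]\label{thm:KM}
If $B$ is a finitely presented ring and $n\ge4$, then $\St_n(B)$ is a finitely presented group.
\end{thm}

\begin{lemma}\label{lem:lift}
Let $H$ be a perfect group with universal central extension $\wt H$, and let $\varphi:H\to B^\times$ be a homomorphism. Then there exists a homomorphism $\wt H\to\St_4(B)$ which covers $g\mapsto\diag(\varphi(g),1,1,1)$.
\end{lemma}

\begin{proof}
For $a,b\in B^\times$, Whitehead's lemma gives
\[ \diag(aba^{-1}b^{-1},1)=\diag(a,a^{-1})\diag(b,b^{-1})\diag((ba)^{-1},ba)\in E_2(B). \]
Since $H$ is perfect, $g\mapsto\diag(\varphi(g),1,1)$ is therefore a homomorphism $H\to E_3(B)$.

Let $\Sigma$ be the image of $\St_3(B)$ in $\St_4(B)$. Then $\Sigma\to E_3(B)$ is a central extension, by the argument of \cite[Theorem 5.1]{Mi71}. Indeed, $\Sigma$ normalises the subgroup generated by the $x_{i4}(b)$ and the subgroup generated by the $x_{4j}(b)$. Both inject into $\GL_4(B)$, so the kernel of $\Sigma\to E_3(B)$ centralises them, and together they generate $\St_4(B)$.

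The pullback of $\Sigma$ to $H$ is thus a central extension of $H$. The universal property of $\wt H$ now gives the required map.
\end{proof}

\subsection{The group $\Gamma$}

From now on, $H$ is the group defined in Section \ref{s:B}. Let $B$ be the ring given by Theorem \ref{thm:ring} and let $\Gamma=\St_4(B)$. This is finitely presented by Theorem \ref{thm:KM}.

\begin{thm}\label{thm:A-detailed}
For all $m\ge1$, there exist $m^3$ projective $\Z\Gamma$-modules $P_\nu$ of rank one such that
\[ \rmin\Big(\sum_\nu[P_\nu]\Big)\ge\frac m4. \]
\end{thm}

\begin{proof}
Let $R$, $\varphi_\nu$ and $\pi$ be as in Theorem \ref{thm:ring}. Let $\psi_\nu:\wt H\to\Gamma$ be the map obtained from $\varphi_\nu$ by Lemma \ref{lem:lift}. Define $P_\nu$ by extending scalars along $\psi_\nu$ from the module $P_0$ of Proposition \ref{prop:rank-one}.

Put $N=4m^2$. The homomorphism $\Gamma\to\GL_4(B)\to\GL_N(R)$ induced by $\pi$ makes the module of row vectors $R^N$ into an $(R,\Z\Gamma)$-bimodule. The functor $\Phi=R^N\otimes_{\Z\Gamma}-$ takes projective $\Z\Gamma$-modules to projective $R$-modules, and $\Phi(\Z\Gamma)=R^N$.

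Through $\psi_\nu$, an element of $\wt H$ with image $g\in H$ acts on $R^N$ by $\diag(g_\nu,1,\dots,1)$. Since $\Z\otimes_{\Z\wt H}P_0\cong\Z$, it follows that
\[ \Phi(P_\nu)\cong\big(R\otimes_{\Q H_\nu}(\Q H_\nu\otimes_{\Z\wt H}P_0)\big)\oplus R^{N-1}. \]
By Proposition \ref{prop:rank-one}, this module has class $N[R]+\delta_\nu$.

Now suppose that $P$ has rank $r$ and that $[P]=\sum_\nu[P_\nu]$ in $\wt K_0(\Z\Gamma)$. Applying $\Phi$ to \eqref{eq:unreduced} gives
\[ [\Phi(P)]=rN[R]+\sum_\nu\delta_\nu\quad\text{in } K_0(R). \]
Proposition \ref{prop:lower} implies that $rN\ge m^3$, and so $r\ge m/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $k=1$, take $c=0$. For $k\ge2$, apply Theorem \ref{thm:A-detailed} with $m=4k$. Order the modules $P_\nu$, and let $c_j$ be the sum of the classes of the first $j$ of them. Each $P_\nu$ has rank one, so
\[ \rmin(c_0)=1,\qquad \rmin(c_{j+1})\le\rmin(c_j)+1,\qquad \rmin(c_{m^3})\ge k. \]
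If $j$ is the least index with $\rmin(c_j)\ge k$, then $\rmin(c_j)=k$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{s:C}

We use the following consequence of Ranicki's formula for the finiteness obstruction \cite[\S3]{Ra85}.

\begin{thm}[Ranicki]\label{thm:Ranicki}
Let $C_*$ be a chain complex of $\Z G$-modules which is a chain homotopy retract of a finite complex $D_*$ of finitely generated free modules, both concentrated in non-negative degrees. Then the finiteness obstruction of $C_*$ in $\wt K_0(\Z G)$ is represented by a direct summand of $\bigoplus_iD_i$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $k\ge2$. By Theorem \ref{thm:A}, there is a class $c$ with $\rmin(c)=k$, and $c\ne0$. Suppose that $\sigma(X)=c$ and that $X$ is dominated by a finite complex $K$ with $n$ cells.

Pull back the universal cover $\wt X$ along the domination $K\to X$, and let $D_*$ be the cellular chain complex of the resulting $\Gamma$-cover of $K$. Then $C_*(\wt X)$ is a chain homotopy retract of $D_*$, and $\bigoplus_iD_i\cong\Z\Gamma^n$. By Theorem \ref{thm:Ranicki}, $c$ is represented by a direct summand $P$ of $\Z\Gamma^n$. Since $c\ne0$, we have $P\ne0$. Hence $n\ge\rank(P)\ge k$.
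\end{proof}

\section{Further directions}\label{s:problems}

The proof of Theorem \ref{thm:A} uses an unbounded number of copies of $\wt H$ mapping to $\Gamma$. We do not know whether this can be avoided.

\begin{problem}
Is $\rmin$ bounded on $\wt K_0(\Z G)$ whenever $G$ is finitely presented and has finitely many conjugacy classes of finite subgroups?
\end{problem}

All of our lower bounds are detected over the rational group ring.

\begin{problem}
Does every class in the kernel of $\wt K_0(\Z G)\to\wt K_0(\Q G)$ contain a module of rank one?
\end{problem}

The analogous question for $K_1$ bears on the number of handles in an $h$-cobordism. Our method does not apply to it, since the classes represented by matrices of a given size are closed under addition.

\begin{problem}
Does there exist a finitely presented group $G$ such that $\GL_n(\Z G)\to\mathrm{Wh}(G)$ is not surjective for any $n$?
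\end{problem}

\end{document}
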